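\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Def}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\ov}{\overline}
\newcommand{\vep}{\varepsilon}

\title{Quasi-discrete spectrum and multiplicative functions:\\
an elementary proof of orthogonality in all models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of El Abdalaoui, Lema\'nczyk and de la Rue
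that, in any uniquely ergodic model of an automorphism with quasi-discrete
spectrum, continuous observables of mean zero are orthogonal to all multiplicative
functions bounded by~$1$. Their estimate for polynomial phases on short intervals
is obtained first, by the Cauchy--Schwarz inequality. The theorem then follows
from the convergence of the Birkhoff averages of one continuous function.
\end{abstract}

\section{Introduction}

Write $\cM$ for the set of multiplicative functions $\bu:\N\to\C$ with
$|\bu|\le1$. This note contains a new proof of the main result of \cite{ALR}.

\begin{Th}[El Abdalaoui, Lema\'nczyk, de la Rue]\label{th:main}
Suppose that a continuous map $S$ of a compact metric space $Y$ has exactly one
invariant Borel probability measure $\nu$, and that $(Y,\nu,S)$ has quasi-discrete
spectrum. If $f\in C(Y)$ and $\int f\,d\nu=0$, then
\[
\frac1N\sum_{n\le N}f(S^ny)\bu(n)\xrightarrow[N\to\infty]{}0
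\qquad\text{for all $y\in Y$ and all $\bu\in\cM$.}
\]
\end{Th}

Quasi-discrete spectrum, a notion studied by Abramov \cite{Ab}, is recalled in
Section~\ref{sec:qe}. The M\"obius function has mean zero, so for it the condition
on $\int f\,d\nu$ can be dropped, and Sarnak's conjecture \cite{Sa} follows for
$(Y,S)$. The difficulty is that the hypothesis describes almost every orbit, by
means of functions which are only measurable, while the conclusion concerns every
orbit.

Two ways around this difficulty are known. In \cite{ALR}, the ergodic joinings of
$S^p$ and $S^q$ are shown to approach the product measure as the primes $p\ne q$
grow. This property, called AOP, is combined with the ergodic decomposition and
with the criterion of K\'atai \cite{Ka} and Bourgain--Sarnak--Ziegler \cite{BSZ}.
The method was extended to nilmanifolds in \cite{FFKL}. The second way, due to
Huang, Wang and Zhang \cite{HWZ} for discrete spectrum and made general in
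\cite{AKLR}, starts from cancellation on short intervals in one model. It carries
this to the other models by the theorems of Lusin and Tietze and an inductive
cutting of the orbit into blocks.

As in \cite{HWZ,AKLR}, we treat short intervals first. Put $e(t):=e^{2\pi it}$.
For $k\ge1$ and $\alpha\in\R$, let $\cW_{k,\alpha}$ be the set of sequences
\[
w(n)=e\bigl(\alpha n^k+Q(n)\bigr),\qquad Q\in\R[x],\quad \deg Q<k.
\]

\begin{Th}\label{th:short}
Let $k\ge1$ and let $\alpha$ be irrational. Then
\[
\frac1N\sum_{m\le N}\ \sup_{w\in\cW_{k,\alpha}}
\Bigl|\frac1H\sum_{m<n\le m+H}w(n)\bu(n)\Bigr|\xrightarrow[H\to\infty]{}0,
\]
uniformly in $N\ge H$ and $\bu\in\cM$.
\end{Th}

The passage to Theorem~\ref{th:main} rests on one observation. Let $D(x)$ be the
distance from the block $(f(Sx),\dots,f(S^Hx))$ to a suitable set of linear
combinations of polynomial phases. Quasi-eigenfunctions show that $\int D\,d\nu$ is
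small. But $D$, being a distance to a fixed set, is \emph{continuous}, whether or
not the quasi-eigenfunctions are. Hence $D$ is small on average along every orbit.

The resulting proof fills Sections~\ref{sec:tools} and~\ref{sec:qds}. It uses no
joinings, ergodic decomposition, spectral measures, auxiliary models or Lusin sets,
and it does not quote an orthogonality criterion. The only results taken for
granted are the divergence of $\sum_p1/p$ and the fact that, in a uniquely ergodic
system, the Birkhoff averages of a continuous function converge uniformly to its
integral \cite[Theorem~6.19]{Wa}.

Lemmas~\ref{l:weyl}--\ref{l:qe} below are classical, and are proved for the
reader's convenience. Combining the first two is the standard way to treat
polynomial phases on long intervals (see \cite[Theorem~6.3]{BM}); the linear case
is Daboussi's theorem \cite{Da}. Theorem~\ref{th:short} is not new in substance
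either: it is a uniform version of \cite[Theorem~5]{ALR}, which is deduced there
from the dynamical results. K\'atai's criterion is applied to piecewise
nilsequences by Frantzikinakis \cite[Section~5]{Fr}, and pairs of short intervals
that match after dilation by primes appear in the work of He and Wang \cite{HW}.
For the Liouville function and logarithmic averages, the supremum over the lower
coefficients is considered in \cite{KLRT}. Our contribution is the function $D$,
together with the direct derivation of Theorem~\ref{th:short}.

The other orthogonality results of \cite{ALR} for these systems come at little
extra cost. Section~\ref{sec:app} gives the following statement, and
Section~\ref{sec:rem} recovers the AOP property.

\begin{Th}\label{th:moving}
Let $\bu\in\cM$, and let $1=b_1<b_2<\cdots$ be integers with
$b_{j+1}-b_j\to\infty$. Then
\[
\frac1{b_{K+1}}\sum_{j\le K}\Bigl|\sum_{b_j\le n<b_{j+1}}z_j(n)\bu(n)\Bigr|
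\xrightarrow[K\to\infty]{}0
\]
in each of the following cases:
\begin{itemize}
\item[\rm(a)] $z_j\in\cW_{k,\alpha}$, with $k\ge1$ and the irrational $\alpha$
independent of $j$;
\item[\rm(b)] $z_j(n)=f(S^ny_j)$, with $S$ and $f$ as in Theorem~\ref{th:main} and
arbitrary points $y_j\in Y$.
\end{itemize}
\end{Th}

\section{Main tools}\label{sec:tools}

An interval means a finite set of consecutive positive integers, and sums such as
$\sum_{h\le H}$ start at~$1$. Shifting an interval $I$ by $h$ removes at most $h$
terms from a sum over $I$ and adds at most $h$. So, for any bounded sequence $z$,
\begin{equation}\label{eq:slide}
\Bigl|\sum_{n\in I}z(n)\Bigr|\le
\sum_{m\in I}\Bigl|\frac1H\sum_{h\le H}z(m+h)\Bigr|+2H\|z\|_\infty.
\end{equation}

\subsection{Polynomial phases}

The set $\cW_{k,\alpha}$ is stable under translation of the variable and under
multiplication by constants of modulus~$1$. Put
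\[
\sigma_{k,\alpha}(H):=\sup\Bigl\{\Bigl|\sum_{n\in I}w(n)\Bigr|:\
w\in\cW_{k,\alpha},\ I\text{ an interval},\ |I|\le H\Bigr\}.
\]

\begin{Lemma}[Weyl \cite{We}]\label{l:weyl}
If $\alpha$ is irrational, then $\sigma_{k,\alpha}(H)=o(H)$ as $H\to\infty$.
\end{Lemma}

\begin{proof}
We use van der Corput's induction on $k$. For $k=1$ the sums are geometric, hence
bounded by $2/|e(\alpha)-1|$. Let $k\ge2$, $w\in\cW_{k,\alpha}$, $|I|\le H$ and
$R\ge1$. The sequence $m\mapsto w(m+r)\ov{w(m+s)}$ lies in
$\cW_{k-1,k(r-s)\alpha}$, so the Cauchy--Schwarz inequality gives
\[
\Bigl(\sum_{m\in I}\Bigl|\frac1R\sum_{r\le R}w(m+r)\Bigr|\Bigr)^2
\le\frac{H^2}{R}+\frac H{R^2}\sum_{\substack{r,s\le R\\ r\ne s}}
\sigma_{k-1,k(r-s)\alpha}(H).
\]
For fixed $R$, the last term is $o(H^2)$ by induction. By \eqref{eq:slide}, with
$R$ in place of $H$, we get $\limsup_H\sigma_{k,\alpha}(H)/H\le R^{-1/2}$, and $R$
is arbitrary.
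\end{proof}

\subsection{K\'atai's inequality}

\begin{Lemma}[K\'atai \cite{Ka}]\label{l:katai}
Let $\cP$ be a finite set of primes with $L:=\sum_{p\in\cP}1/p\ge1$, and let
$X\ge|\cP|$ be an integer. Suppose that $a:\N\to\C$ vanishes outside $[1,X]$, that
$|a|\le1$, and that
\begin{equation}\label{eq:corr}
\sum_{\substack{p,q\in\cP\\ p\ne q}}
\Bigl|\sum_{\ell}a(p\ell)\ov{a(q\ell)}\Bigr|\le X.
\end{equation}
Then $\bigl|\sum_na(n)\bu(n)\bigr|\le6X/\sqrt L$ for every $\bu\in\cM$.
\end{Lemma}

\begin{proof}
Let $\omega(n)$ be the number of $p\in\cP$ dividing $n$. Counting multiples gives
$\sum_{n\le X}\omega(n)\ge XL-X$ and $\sum_{n\le X}\omega(n)^2\le X(L+L^2)$, whence
$\sum_{n\le X}(\omega(n)-L)^2\le3XL$. By Cauchy--Schwarz,
$L\sum_na(n)\bu(n)$ therefore differs by at most $X\sqrt{3L}$ from
\[
\sum_n\omega(n)a(n)\bu(n)=\sum_{p\in\cP}\sum_\ell a(p\ell)\bu(p\ell).
\]
We have $\bu(p\ell)=\bu(p)\bu(\ell)$ unless $p\mid\ell$, so replacing
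$\bu(p\ell)$ by this product costs at most $2X\sum_pp^{-2}\le2X$. Finally, by
Cauchy--Schwarz and \eqref{eq:corr},
\[
\Bigl|\sum_{\ell\le X}\bu(\ell)\sum_{p\in\cP}\bu(p)a(p\ell)\Bigr|^2
\le X\sum_{p,q\in\cP}\Bigl|\sum_\ell a(p\ell)\ov{a(q\ell)}\Bigr|
\le X(XL+X).
\]
Altogether,
$L\bigl|\sum_na(n)\bu(n)\bigr|\le X(\sqrt{3L}+2+\sqrt{2L})\le6X\sqrt L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:short}]
Fix $\cP$ and $L$ as in Lemma~\ref{l:katai}. Let $N\ge H\ge|\cP|$, let
$\bu\in\cM$, and write $J_m:=\{m+1,\dots,m+H\}$. Take any
$w_1,\dots,w_N\in\cW_{k,\alpha}$. After multiplying each $w_m$ by a constant of
modulus~$1$, we may assume that $\sum_{n\in J_m}w_m(n)\bu(n)\ge0$. The sequence
\[
a:=\frac1H\sum_{m\le N}w_m\mathbf 1_{J_m}
\]
is bounded by $1$, vanishes outside $[1,2N]$, and satisfies
\begin{equation}\label{eq:dual}
\sum_na(n)\bu(n)=\sum_{m\le N}\Bigl|\frac1H\sum_{n\in J_m}w_m(n)\bu(n)\Bigr|.
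\end{equation}
For $p>q$ in $\cP$, we have
\[
\sum_\ell a(p\ell)\ov{a(q\ell)}=\frac1{H^2}\sum_{m,m'\le N}\
\sum_{\ell:\ p\ell\in J_m,\ q\ell\in J_{m'}}w_m(p\ell)\ov{w_{m'}(q\ell)}.
\]
The inner sum runs over an interval of at most $H$ integers, and its summand, as a
function of $\ell$, lies in $\cW_{k,(p^k-q^k)\alpha}$. This interval is empty
unless $|m'-qm/p|<H$, which leaves at most $2H$ values of $m'$ for each $m$. Hence
\[
\Bigl|\sum_\ell a(p\ell)\ov{a(q\ell)}\Bigr|\le
2N\,\frac{\sigma_{k,(p^k-q^k)\alpha}(H)}H.
\]
Exchanging $p$ and $q$ only conjugates the sum. By Lemma~\ref{l:weyl}, condition
\eqref{eq:corr} thus holds with $X=2N$ once $H$ is large in terms of $k$, $\alpha$
and $\cP$. Lemma~\ref{l:katai} then bounds \eqref{eq:dual} by $12N/\sqrt L$. The
$w_m$ were arbitrary, and $L$ can be made as large as we wish because
$\sum_p1/p=\infty$.
\end{proof}

\section{Orthogonality for quasi-discrete spectrum automorphisms}\label{sec:qds}

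\subsection{Quasi-eigenfunctions}\label{sec:qe}

Functions on $(Y,\nu)$ which agree almost everywhere are identified. For a
measurable $\phi$ with $|\phi|=1$, put $W\phi:=(\phi\circ S)/\phi$.

\begin{Def}
The function $\phi$ is a \emph{quasi-eigenfunction} if $W^k\phi$ is constant for
some $k\ge0$. The system $(Y,\nu,S)$ has \emph{quasi-discrete spectrum} if $S^r$ is
ergodic for every $r\ge1$ and the quasi-eigenfunctions span a dense subspace of
$L^2(\nu)$.
\end{Def}

\begin{Lemma}\label{l:qe}
Assume that $S^r$ is ergodic for every $r\ge1$, and let $\phi$ be a non-constant
quasi-eigenfunction. There are $k\ge1$ and an irrational $\alpha$ such that the
sequence $(\phi(S^nx))_{n\ge0}$ lies in $\cW_{k,\alpha}$ for almost every $x$.
Moreover, $\int\phi\,d\nu=0$.
\end{Lemma}

\begin{proof}
Let $k\ge1$ be minimal such that $W^k\phi$ is a constant, say $e(\beta)$. If
$r\beta\in\Z$ for some $r\ge1$, then the non-constant function $W^{k-1}\phi$ would
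be $S^r$-invariant. So $\beta$ is irrational. From
$(W^j\phi)\circ S=W^j\phi\cdot W^{j+1}\phi$, $W^{k+1}\phi=1$ and Pascal's rule, we
get by induction on $n$ that, almost everywhere,
\[
\phi\circ S^n=e\Bigl(\beta\binom nk\Bigr)\prod_{0\le j<k}(W^j\phi)^{\binom nj}
\qquad(n\ge0).
\]
This is the first claim, with $\alpha=\beta/k!$. The second follows from
Lemma~\ref{l:weyl}, because
$\bigl|\int\phi\,d\nu\bigr|=\bigl|\int\frac1H\sum_{h\le H}\phi\circ S^h\,d\nu\bigr|
\le\sigma_{k,\alpha}(H)/H$ for every $H$.
\end{proof}

\subsection{The distance function}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\vep>0$. Since $f$ and the non-constant quasi-eigenfunctions are all
orthogonal to the constants, there are $c_1,\dots,c_d\in\C$ and non-constant
quasi-eigenfunctions $\phi_1,\dots,\phi_d$ such that
$\|f-\sum_ic_i\phi_i\|_{L^2(\nu)}<\vep$. Let $\cW_i$ be the set $\cW_{k,\alpha}$
that Lemma~\ref{l:qe} attaches to $\phi_i$. By Theorem~\ref{th:short} and the
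translation invariance of the $\cW_i$, we can fix $H$ so that the numbers
\[
B(m):=\sum_{i\le d}|c_i|\sup_{w\in\cW_i}
\Bigl|\frac1H\sum_{h\le H}w(h)\bu(m+h)\Bigr|
\]
satisfy $\sum_{m\le N}B(m)\le\vep N$ for all $N\ge H$.

Put $\cV:=\{\sum_ic_iw_i:\ w_i\in\cW_i\}$ and, for every $x\in Y$,
\[
D(x):=\inf_{v\in\cV}\ \frac1H\sum_{h\le H}|f(S^hx)-v(h)|.
\]
This function is continuous, as
$|D(x)-D(x')|\le\max_{h\le H}|f(S^hx)-f(S^hx')|$. For almost every $x$, the
sequence $v(h)=\sum_ic_i\phi_i(S^hx)$ belongs to $\cV$. Using it in the infimum
and integrating, we obtain
\[
\int D\,d\nu\le\Bigl\|f-\sum_ic_i\phi_i\Bigr\|_{L^1(\nu)}<\vep.
\]
On the other hand, the triangle inequality gives, for all $x\in Y$ and $m\ge1$,
\[
\Bigl|\frac1H\sum_{h\le H}f(S^hx)\bu(m+h)\Bigr|\le D(x)+B(m).
\]
Taking $x=S^my$ and using \eqref{eq:slide}, we find that for every interval $I$
\begin{equation}\label{eq:final}
\Bigl|\sum_{n\in I}f(S^ny)\bu(n)\Bigr|\le
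\sum_{m\in I}D(S^my)+\sum_{m\in I}B(m)+2H\|f\|_\infty.
\end{equation}
Let $I=\{1,\dots,N\}$. By unique ergodicity,
$\frac1N\sum_{m\le N}D(S^my)\to\int D\,d\nu$, and so
$\limsup_N\bigl|\frac1N\sum_{n\le N}f(S^ny)\bu(n)\bigr|\le2\vep$.
\end{proof}

\section{Application to short intervals and moving orbits}\label{sec:app}

Let $P\in\R[x]$ be non-constant with irrational leading coefficient. For
$2\le H\le M$, the quantity
\[
\frac1M\sum_{M\le m<2M}\frac1H\Bigl|\sum_{m\le n<m+H}e(P(n))\bu(n)\Bigr|
\]
is at most twice the average in Theorem~\ref{th:short} with $N=2M$. It therefore
tends to $0$ as $H\to\infty$, uniformly in $M\ge H$. This contains
\cite[Theorem~5]{ALR}. Theorem~4 of that paper is the case $z_j(n)=e(P(n))$ of
Theorem~\ref{th:moving}.

\begin{proof}[Proof of Theorem~\ref{th:moving}]
Write $N=b_{K+1}$, so that $K=o(N)$, and let $\Sigma_K$ be the sum over $j\le K$
in the statement. Let $\vep>0$.

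(a) Fix $H$ so that the average in Theorem~\ref{th:short} is at most $\vep$ for all
$N\ge H$. Applying \eqref{eq:slide} to $z_j\bu$ on each interval $[b_j,b_{j+1})$
gives $\Sigma_K\le\vep N+2HK$ for large $K$.

(b) Take $H$, $B$ and $D$ from the proof of Theorem~\ref{th:main}. The Birkhoff
averages of $D$ converge uniformly to $\int D\,d\nu<\vep$. Hence there is $C$ such
that $\sum_{m\in I}D(S^mx)\le\vep|I|+C$ for all intervals $I$ and all $x\in Y$.
Summing \eqref{eq:final} over the intervals $[b_j,b_{j+1})$, with $y=y_j$, gives
$\Sigma_K\le2\vep N+(C+2H\|f\|_\infty)K$ for large $K$.
\end{proof}

\section{Remarks on genericity and on the AOP property}\label{sec:rem}

\begin{Remark}
Unique ergodicity enters the proof of Theorem~\ref{th:main} only in its last
sentence. The conclusion thus holds in any topological system, at any point $y$
which is generic for an invariant measure $\nu$ with quasi-discrete spectrum
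(compare Property~P2 in \cite{AKLR}). In the uniquely ergodic case,
\eqref{eq:final} shows that the convergence is uniform in $y\in Y$ and in
$\bu\in\cM$, since $H$ and $D$ can be chosen independently of both.
\end{Remark}

\begin{Remark}
The AOP property asks that, for $f,g\in L^2(\nu)$ of mean zero,
$\int f\otimes g\,d\rho\to0$ uniformly over the ergodic joinings $\rho$ of $S^p$
and $S^q$, as the primes $p\ne q$ tend to infinity. It was not needed above, but
for quasi-discrete spectrum, where it is \cite[Theorem~6]{ALR}, it also follows
from Lemmas~\ref{l:weyl} and~\ref{l:qe}.

Since $|\int f\otimes g\,d\rho|\le\|f\|_{L^2}\|g\|_{L^2}$, we may assume that $f$
and $g$ are non-constant quasi-eigenfunctions. Let $(k,\alpha)$ and $(k',\alpha')$
be their parameters, with $k\ge k'$ by symmetry. For $\rho$-almost every $(x,x')$,
the sequence $n\mapsto f(S^{pn}x)g(S^{qn}x')$ lies in $\cW_{k,\gamma}$, where
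$\gamma=p^k\alpha$ if $k>k'$, and $\gamma=p^k\alpha+q^k\alpha'$ if $k=k'$. In the
first case $\gamma$ is irrational. In the second it is rational for at most one
pair $(p,q)$ of distinct primes: from two such pairs, eliminating $\alpha'$ would
show that $\alpha$ is rational. For all other pairs, the invariance of $\rho$ gives
$|\int f\otimes g\,d\rho|\le\sigma_{k,\gamma}(H)/H$ for every $H$, so the integral
vanishes.
\end{Remark}

\end{document}
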